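\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\T}{\top}
\newcommand{\spinv}{\mathsf{spinv}}
\newcommand{\ginv}{\mathsf{ginv}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{The Sparse Pseudoinverse of an Arbitrary Matrix:\\ Sharp Stability After a Random Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sparse pseudoinverse of a wide $m\times n$ matrix is its right inverse of least entrywise $\ell^1$ norm. Generically it has $m$ nonzeros per column, which is the fewest possible. Dokmani\'c and Gribonval proved that it is stable when the matrix is iid Gaussian. We prove that it is stable for \emph{every} matrix $A$ of rank $m$, once the equations have been mixed by a random rotation $Q$:
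\[
\E\norm{\spinv(QA)}_F^2\le C\,n\log n\,\norm{A^\dagger}^2 .
\]
No incoherence, restricted isometry or null space property is assumed. The bound is sharp, including the logarithm, and it fails by a power of the dimension without the rotation. For $\ell^p$-minimal inverses with $p>1$ the logarithm disappears. At the price of a second logarithm, $Q$ can be a fast transform with $m$ random signs. The same method shows that under Gaussian noise, least absolute deviations regression has prediction risk within a factor $O(\log^2n)$ of least squares for every design on which it is uniquely defined. The proofs use optimal transport to build a dual certificate that is nearly optimal but independent of the positions of the large entries.
\end{abstract}

\section{Introduction}

Let $A\in\R^{m\times n}$ have rank $m<n$. Its generalized inverses are the matrices $X$ with $AX=I$. Among them the Moore--Penrose pseudoinverse (MPP) $A^\dagger$ has the least Frobenius norm, so it amplifies white noise the least. It is typically a full matrix. Following \cite{DG}, we write
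\[
\ginv_p(A)=\mathop{\mathrm{arg\,min}}_{AX=I}\ \sum_{i,j}|X_{ij}|^p,\qquad \spinv(A)=\ginv_1(A).
\]
The \emph{sparse pseudoinverse} $\spinv(A)$ is computed by $m$ linear programs, one per column. It can always be chosen with at most $m$ nonzeros per column. For almost every $A$ it is unique \cite{DG}, and no generalized inverse is sparser \cite{KKL}.

The question is how much stability this sparsity costs. The $\ell^1$ objective does not obviously control the Frobenius norm. Suppose that $A$ is $m\times 2m$ with orthonormal rows, so that $\norm{A^\dagger}_F^2=m$. Comparing $\ell^1$ norms column by column gives only $\norm{\spinv(A)}_F^2\le 2m^2$, and this order is attained (Example~\ref{ex:bad}). For iid Gaussian matrices, on the other hand, the loss relative to the MPP is a constant \cite{DG}.

One would expect the good behavior of Gaussian matrices to come from their null space, which contains no nearly sparse vectors. We show that, up to a logarithm, the null space does not matter. It is enough for the right-hand sides of the $m$ linear programs to point in random directions. This can be arranged for any matrix by replacing the system $Ax=y$ with the equivalent system $QAx=Qy$.

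\subsection{Prior Art}

Sparse pseudoinverses were studied empirically in \cite{DKV}. The closest work to ours is that of Dokmani\'c and Gribonval \cite{DG,DG2}, who found the limiting Frobenius norm of $\ginv_p(A)$ for iid Gaussian $A$ by the convex Gaussian min-max theorem. They name other matrix models as an important open direction \cite{DG2}.

Each column of $\spinv(A)$ is a minimum $\ell^1$-norm interpolator. The classical way to bound the Euclidean norm of such a vector combines a quotient property with a restricted isometry or null space property \cite{Woj,KKR}. Finer results are known for random, mostly Gaussian, designs \cite{CLG,WDY,LW,KP}. In these works the properties of the matrix prevent the solution from concentrating on a few coordinates. We know of no earlier near-optimal bound for an arbitrary matrix.

For arbitrary matrices, the known route is to select $k\ge m$ columns and take their MPP. This increases the squared Frobenius norm by a factor of at most $(n-m+1)/(k-m+1)$ \cite{AB}. The factor is of order $n/m$ when $k=2m$, but it is $n-m+1$ at the optimal sparsity $k=m$. See \cite{XFLP} for related guarantees in the entrywise $\ell^1$ norm.

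Least absolute deviations (LAD) regression is the same optimization problem described through the null space. Its classical theory requires small leverages \cite{Pol}. Nonasymptotic results either use a Huber-type loss, which is much weaker than squared error on large residuals \cite{PC}, or assume that the column space is well spread \cite{DNS}.

Our tools are the transportation inequalities of Talagrand \cite{Tal} and Marton \cite{Mar}. The principle that a choice carrying little information is nearly independent of the data is familiar from adaptive data analysis \cite{RZ}. The shift argument in Section~\ref{sub:fast} is in the spirit of Anderson's inequality \cite{And}, and mixing by signed fast transforms is standard \cite{AC}.

\subsection{Our Contributions and Paper Outline}

In Section~\ref{sec:stab} we bound the Frobenius norm of $\ginv_p(QA)$ for every $A$ and every $1\le p\le2$. For well-conditioned $A$, the sparse pseudoinverse loses a factor $O(\frac nm\log n)$ in mean squared error relative to the MPP. The main step is a vector result: with Gaussian data, the $\ell^p$-minimal solution is bounded in $\ell^{2p}$ up to a logarithmic weight.

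In Section~\ref{sec:lower} we construct matrices that attain the bound for $p=1$. This determines the worst case up to a universal constant for all $m\le n/2$. In Section~\ref{sec:lad} we treat nearly square matrices and LAD regression. The Appendices contain the quoted inequalities and two computations.

Throughout, $\norm{\cdot}$ is the Euclidean or operator norm, $\norm{\cdot}_0$ counts nonzero entries, and $\Ent$ is Shannon entropy in nats. The letters $C,c$ denote positive universal constants that may change from line to line. When minimizers are not unique, the bounds of Sections~\ref{sec:stab} and~\ref{sec:lower} hold for every measurable choice among them.

\section{Every Matrix Is Stable After a Random Rotation}\label{sec:stab}

Set $\Lambda_p=\min\{m,\ \log n,\ 1/(p-1)\}$, where $1/0=\infty$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A\in\R^{m\times n}$ be any matrix of rank $m<n$, let $Q$ be a Haar-distributed $m\times m$ orthogonal matrix, and let $1\le p\le2$. Then
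\[
\E\norm{\ginv_p(QA)}_F^2\le C\,\Lambda_p\,n\,\norm{A^\dagger}^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $1\le m\le n/2$ there is $A\in\R^{m\times n}$ with $AA^\T=I$ such that
\[
\E\norm{\spinv(QA)}_F^2\ge c\,n\min\{m,\log n\}.
\]
\end{theorem}

Theorem~\ref{thm:main} covers many matrix models at once.

\begin{corollary}\label{cor:models}
Let $1\le p\le2$.
\begin{enumerate}
\item If $A$ is random, has rank $m$ almost surely, and its law is invariant under left rotations, then $\E\norm{\ginv_p(A)}_F^2\le C\Lambda_p\,n\,\E\norm{A^\dagger}^2$. This applies to iid Gaussian rows with an arbitrary covariance of rank at least $m$.
\item Let $A=BQ\Phi$, where $B$ is any invertible matrix, $\Phi$ is any matrix with orthonormal rows, and $Q$ is Haar distributed. Then
\[
\E\norm{\ginv_p(A)}_F^2\le C\Lambda_p\,\frac nm\,\norm{A^\dagger}_F^2 .
\]
\end{enumerate}
\end{corollary}

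A Haar matrix is expensive to apply, but $m$ random signs and a fast transform do almost as well.

\begin{theorem}\label{thm:fast}
Let $W$ be an $m\times m$ orthogonal matrix with entries bounded by $K/\sqrt m$. Let $D$ be diagonal with independent uniform signs, and put $Q=WD$. For every $A$ of rank $m<n$ and every $t\ge0$, with probability at least $1-me^{-t}$ all columns of $\spinv(QA)$ have squared norm at most
\[
CK^2\,\frac nm\,(\log^2n+t)\,\norm{A^\dagger}^2 .
\]
\end{theorem}

Take for $W$ the discrete cosine transform, for which $K=\sqrt2$. Then $\spinv(QA)\,Q$ is a generalized inverse of $A$ itself. It has the same Frobenius norm as $\spinv(QA)$, and it can be applied with $m^2+O(m\log m)$ multiplications. Some mixing is necessary, as the next example shows.

\begin{example}\label{ex:bad}
Let $m>4$, let $W$ be orthogonal with entries $\pm m^{-1/2}$, and let $A=[\,\epsilon I\ \ \sqrt{1-\epsilon^2}\,W\,]$ with $\epsilon=2/\sqrt m$. Then $AA^\T=I$. The vector $A^\T e_i/\epsilon$ has $i$th entry $1$, and its other entries have modulus below $1/2$. It therefore certifies that $(e_i/\epsilon,0)$ is the only $\ell^1$ minimizer subject to $Ax=e_i$. Hence $\norm{\spinv(A)}_F^2=m^2/4$, whereas $\norm{A^\dagger}_F^2=m$.
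\end{example}

\subsection{Proof of the Main Stability Result, Theorem~\ref{thm:main}}

For $y\in\R^m$, let $x(y)$ be a minimizer of $\norm{x}_p$ subject to $Ax=y$. If there are several, we measurably choose one of largest Euclidean norm. Then $\norm{x(y)}$ is a homogeneous function of $y$. The theorem rests on a vector result.

\begin{lemma}\label{lem:vector}
Suppose that $\norm{A^\dagger}\le1$, $1\le p\le2$ and $y\sim\mathcal N(0,I_m)$. Then $x=x(y)$ satisfies
\[
\E\sum_{k=1}^n\frac{|x_k|^{2p}}{\log(e+|x_k|)}\le Cn .
\]
\end{lemma}

We prove this in Section~\ref{sub:vector}. To deduce the theorem, scale $A$ so that $\norm{A^\dagger}=1$. Column $i$ of $\ginv_p(QA)$ is an $\ell^p$-minimal solution of $Ax=Q^\T e_i$, and $Q^\T e_i$ has the law of a uniform unit vector $q$. By homogeneity,
\begin{equation}\label{eq:reduce}
\E\norm{\ginv_p(QA)}_F^2\le m\,\E\norm{x(q)}^2=\E\norm{x(y)}^2 .
\end{equation}
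We bound the right-hand side in three ways, one for each term of $\Lambda_p$. First,
\begin{equation}\label{eq:crude}
\norm{x}\le\norm{x}_p\le\norm{A^\dagger y}_p\le\sqrt n\,\norm y ,
\end{equation}
so $\E\norm x^2\le nm$.

Second, if $p>1$, then $\log(e+t)\le Ct^{2p-2}/(p-1)$ for $t\ge1$. Lemma~\ref{lem:vector} gives $\E\norm x^2\le Cn/(p-1)$.

Third, on the event $\norm x\le n^2$ we have
\[
x_k^2\le 1+\log(e+n^2)\,\frac{|x_k|^{2p}}{\log(e+|x_k|)} ,
\]
so this event contributes at most $Cn\log n$. By \eqref{eq:crude}, its complement contributes at most $n^{-4}\E\norm x^4\le3$. This proves Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:models}]
For the first part, apply the theorem conditionally on $A$, with an independent $Q$. For the second, column $i$ solves $\Phi x=Q^\T B^{-1}e_i$. The right-hand side has uniform direction and length $\norm{B^{-1}e_i}$. The bound on \eqref{eq:reduce}, applied to $\Phi$, shows that the column has mean squared norm at most $C\Lambda_p\frac nm\norm{B^{-1}e_i}^2$. Sum over $i$ and use $\norm{B^{-1}}_F=\norm{A^\dagger}_F$.
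\end{proof}

\subsection{Proof of the Main Vector Result, Lemma~\ref{lem:vector}}\label{sub:vector}

The idea is as follows. A dual vector that is nearly optimal must agree in sign with the large entries of $x$. There are few large entries, so their positions and signs carry little information about $y$. A small displacement of $y$ erases this information. The displaced data then provide a nearly optimal dual vector that is unrelated to the large entries, and so these entries cannot be very large.

Using this argument separately at each magnitude would lose an extra logarithm. We avoid the loss by arranging the erasures in a Markov chain, so that the dual vectors form a martingale.

\paragraph{Duality.}
Let $f(t)=|t|^p/p$, and let $f^*\ge0$ be its convex conjugate. For $p=1$, $f^*$ is zero on $[-1,1]$ and infinite elsewhere. With $\Psi(w)=\sum_kf^*((A^\T w)_k)$,
\[
F(y):=\min_{Ax=y}\sum_kf(x_k)=\max_{w\in\R^m}\ \ip yw-\Psi(w).
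\]
Let $v(y)$ be the maximizer of least norm. It is an odd function of $y$, so $\E v(y)=0$. Moreover $z=A^\T v(y)$ satisfies $z_k\in\partial f(x_k)$, and hence $z_k^2\le1+|x_k|^p$. The entries of $A^\dagger y$ are centered Gaussians of variance at most one. Therefore
\begin{equation}\label{eq:energy}
\E\norm{v(y)}^2\le\E\norm z^2\le n+\E\norm{A^\dagger y}_p^p\le2n .
\end{equation}

For $\lambda>0$, record the large entries of $x(y)$ in a vector $s^\lambda(y)\in\{0,\pm1\}^n$. Its $k$th entry is $\sign(x_k)$ if $|x_k|>\lambda$, and zero otherwise.

\begin{lemma}\label{lem:gap}
For all $y,w\in\R^m$ and $\lambda>0$, the vector $s=s^\lambda(y)$ satisfies
\[
\frac{\lambda^p}p\norm s_0-\lambda\ip s{A^\T w}\le F(y)-\ip yw+\Psi(w).
\]
\end{lemma}

\begin{proof}
Put $\zeta=A^\T w$. The right-hand side equals $\sum_k[f(x_k)+f^*(\zeta_k)-x_k\zeta_k]$, and every term is nonnegative. It suffices to show that a term with $x_k>\lambda$ is at least $f(\lambda)-\lambda\zeta_k$, since the case $x_k<-\lambda$ is symmetric. If $\zeta_k\le\lambda^{p-1}$, this holds because $t\mapsto f(t)-t\zeta_k$ is nondecreasing on $[\lambda,\infty)$. Otherwise $f(\lambda)-\lambda\zeta_k<0$.
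\end{proof}

\paragraph{Erasing a label.}

\begin{lemma}\label{lem:erase}
Let $u\sim\mathcal N(0,I_m)$, and let $s$ be a random variable with finitely many values on the same probability space. From $(u,s)$ and fresh randomness one can generate $\tilde u\sim\mathcal N(0,I_m)$ that is independent of $s$ and satisfies $\E\norm{u-\tilde u}^2\le2\Ent(s)$.
\end{lemma}

\begin{proof}
The law of $u$ given $s=a$ has density at most $1/\prob[s=a]$ with respect to the Gaussian measure. Its relative entropy is therefore at most $-\log\prob[s=a]$. On the event $s=a$, draw $\tilde u$ given $u$ from the coupling of Lemma~\ref{lem:tools}(a). Then $\tilde u$ is standard Gaussian for each value of $a$. Averaging the cost over $a$ gives the bound.
\end{proof}

Our labels will be $s_j=s^{2^j}$ for $j\ge0$. Put
\[
\beta_j=\tfrac1n\E\norm{s_j(y)}_0,\qquad h(\beta)=\beta\log(2e/\beta).
\]
A $\{0,\pm1\}$-valued variable that is nonzero with probability $\beta$ has entropy at most $h(\beta)$. The function $h$ is concave and increasing on $[0,1]$. By subadditivity of entropy,
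\begin{equation}\label{eq:entropy}
\Ent(s_j(y))\le n\,h(\beta_j).
\end{equation}

\paragraph{The chain.}
Fix an integer $J\ge0$ and set $u_{J+1}=y$. For $j=J,J-1,\dots,0$, perform the following two steps with fresh randomness.
\begin{enumerate}
\item Draw $y_j$ from the conditional law of $y$ given $u_{j+1}$.
\item Apply Lemma~\ref{lem:erase} to the pair $(u_{j+1},s_j(y_j))$, and call the result $u_j$.
\end{enumerate}
We erase the label of the copy $y_j$, rather than that of $y$, so that these steps depend on the past only through $u_{j+1}$. Thus $y,u_J,\dots,u_0$ is a Markov chain.

All the $u_j$ and $y_j$ are standard Gaussian, and $u_j$ is independent of $s_j(y_j)$. The pairs $(y_j,u_{j+1})$ and $(y,u_{j+1})$ have the same law. By \eqref{eq:entropy} and the triangle inequality in $L^2$,
\begin{equation}\label{eq:dist}
(\E\norm{y-u_j}^2)^{1/2}\le D_j:=\sum_{l=j}^J\sqrt{2n\,h(\beta_l)},\qquad(\E\norm{y-y_j}^2)^{1/2}\le2D_j .
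\end{equation}

Now define $v_j=\E[v(y)\mid u_j]$, so that $v_{J+1}=v(y)$. By the Markov property, $v_j=\E[v(y)\mid u_0,\dots,u_j]$. Hence $(v_j)$ is a martingale. By \eqref{eq:energy}, its increments satisfy
\begin{equation}\label{eq:bessel}
\sigma_j^2:=\E\norm{v_{j+1}-v_j}^2,\qquad\sum_{j=0}^J\sigma_j^2\le2n .
\end{equation}

\paragraph{Combining the estimates.}
Apply Lemma~\ref{lem:gap} to the data $y_j$, with $w=v_j$ and $\lambda=2^j$, and take expectations. Since $v_j$ is centered and independent of $s_j(y_j)$, the inner product on the left has mean zero. By Jensen's inequality, $\E\Psi(v_j)\le\E\Psi(v(y))$. Also $\E F(y_j)=\E\ip y{v(y)}-\E\Psi(v(y))$. We obtain
\begin{equation}\label{eq:split}
\frac{2^{jp}}p\,n\beta_j\le\E\ip y{v(y)}-\E\ip{y_j}{v_j}=\sum_{i=j}^J\E\ip y{v_{i+1}-v_i}+\E\ip{y-y_j}{v_j}.
\end{equation}
The increment $v_{i+1}-v_i$ has conditional mean zero given $u_i$. So
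\[
\E\ip y{v_{i+1}-v_i}=\E\ip{y-u_i}{v_{i+1}-v_i}\le D_i\sigma_i .
\]
Next, $v_{j+1}$ is a function of $u_{j+1}$, and $y$ and $y_j$ have the same conditional law given $u_{j+1}$. Hence $\E\ip{y-y_j}{v_{j+1}}=0$, and
\[
\E\ip{y-y_j}{v_j}=\E\ip{y-y_j}{v_j-v_{j+1}}\le2D_j\sigma_j .
\]
The right-hand side of \eqref{eq:split} is thus at most $3\sum_{i\ge j}D_i\sigma_i$. With $\tau_i=\sigma_i/\sqrt n$, this gives
\begin{equation}\label{eq:recursion}
2^{jp}\beta_j\le9\sum_{i,l:\ j\le i\le l\le J}\tau_i\sqrt{h(\beta_l)}\quad(0\le j\le J),\qquad\sum_i\tau_i^2\le2 .
\end{equation}

Lemma~\ref{lem:sum} in the Appendix shows that \eqref{eq:recursion} implies $\sum_{j\le J}4^{jp}\beta_j/(j+1)\le C$. The numbers $\beta_j$ do not depend on $J$, so we may let $J\to\infty$. Finally, for $t\ge0$,
\[
\frac{t^{2p}}{\log(e+t)}\le1+C\sum_{j\ge0}\frac{4^{jp}}{j+1}\,\mathbf 1\{t>2^j\}.
\]
Substituting $t=|x_k|$, summing over $k$ and taking expectations proves Lemma~\ref{lem:vector}. \qed

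\medskip
For $p=1$, the hypothesis $\norm{A^\dagger}\le1$ was used only through $\norm{v(y)}\le\sqrt n$ and $\norm x_1\le\sqrt n\norm y$. Both hold whenever the convex hull of the columns of $A$ and their negatives contains the ball of radius $n^{-1/2}$. After rescaling we get a geometric form of the result: \emph{if this polytope contains the ball of radius $\rho$, then $\E\norm{x(y)}^2\le C\rho^{-2}\log n$.} For Gaussian data, then, a quotient property suffices by itself.

\subsection{Proof of the Result for Fast Transforms, Theorem~\ref{thm:fast}}\label{sub:fast}

Scale $A$ so that $\norm{A^\dagger}=1$. The vector $y=(\sqrt m/K)\,Q^\T e_i$ has independent symmetric entries in $[-1,1]$. By homogeneity and a union bound over $i$, it is enough to show that $\norm{x(y)}^2\le Cn(\log^2n+t)$ with probability at least $1-e^{-t}$.

Here $F(y)=\norm{x(y)}_1$ is a norm on $\R^m$, and it is $\sqrt n$-Lipschitz by \eqref{eq:crude}. Fix $\lambda>0$ and $s\in\{0,\pm1\}^n$ with $\norm s_0=r$. If $s_kx_k\ge\lambda$ on the support of $s$, then
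\begin{equation}\label{eq:shift}
F(y-\lambda As)\le\norm{x-\lambda s}_1=F(y)-\lambda r .
\end{equation}
On the other hand, symmetry and convexity give
\[
\E F(y-\lambda As)=\tfrac12\E[F(y-\lambda As)+F(y+\lambda As)]\ge\E F(y).
\]
So \eqref{eq:shift} forces one of two convex $\sqrt n$-Lipschitz functions of $y$ to deviate from its mean by at least $\lambda r/2$. By Lemma~\ref{lem:tools}(c), this has probability at most $C\exp(-c\lambda^2r^2/n)$.

Take $\lambda=\lambda_r$, where $\lambda_r^2=C'n(r\log n+t)/r^2$ and $C'$ is a large constant. There are at most $(2n)^r$ choices of $s$ for each $r$. By a union bound, with probability at least $1-e^{-t}$ the $r$th largest modulus of an entry of $x$ is below $\lambda_r$ for every $r$. Then $\norm x^2\le\sum_r\lambda_r^2\le Cn(\log^2n+t)$. \qed

\section{The Logarithm Cannot Be Removed}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. As in \eqref{eq:reduce}, it suffices to find $A$ with $AA^\T=I$ for which, with $y$ standard Gaussian, the smallest squared norm of an $\ell^1$ minimizer has mean at least $cn\min\{m,\log n\}$.

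If $\min\{m,\log n\}$ is bounded by a constant, take the direct sum of $I_{m-1}$ and the normalized row $(2,1,\dots,1)$ of length $n-m+1$. The minimizer uses only the first entry of this row, which gives a mean squared norm of at least $n/8$.

Otherwise let $r$ be the largest even integer not exceeding $\min\{m/2,\frac14\log n\}$; we may assume that $r$ is large. We take $A=A_0\oplus I_{m-2r}$, where $A_0$ has $2r$ rows and $n_0=n-m+2r\ge n/2$ columns. The block $A_0$ will contain one special column for each of exponentially many sign patterns. A noisy copy of the data selects one of these columns, which then carries a constant fraction of the $\ell^1$ norm.

\paragraph{A polyhedral norm.}
Write $y=(a,b)\in\R^r\times\R^r$ and $\hat a=a+b/r$. We use $(a,\hat a)$ as a second system of coordinates. Define
\[
\nu(y)=\norm a_1+\norm{\hat a}_{[r/2]},
\]
where $\norm{\cdot}_{[r/2]}$ is the sum of the $r/2$ largest moduli of the entries. Then $\nu(y)\le2\norm y_1$, and $\nu(y)\le1$ implies $\norm y\le4r$. The unit ball of $\nu$ is the convex hull of the set $\mathcal U$ of points whose $(a,\hat a)$ coordinates are
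\[
(\pm e_i,0),\qquad(0,\pm e_i),\qquad\text{or}\qquad(0,\tfrac2r\varepsilon)\ \text{ with }\varepsilon\in\{\pm1\}^r .
\]

Call $\pi\in\{0,\pm1\}^r$ a \emph{pattern} if $\norm\pi_0=r/2$. For standard Gaussian $y$, let $\pi(y)$ be the pattern of signs of the $r/2$ largest entries of $\hat a$ in modulus. Consider the event $\mathcal E$ on which both of the following hold:
\begin{enumerate}
\item $\pi_i(y)\,a_i\ge1/2$ for all $i$ in the support of $\pi(y)$;
\item the $(r/2)$th largest modulus of an entry of $\hat a$ exceeds the next one by more than $\eta$.
\end{enumerate}
The median of the modulus of a standard Gaussian exceeds $1/2$, and $\norm{\hat a-a}_\infty\to0$ in probability. So the first condition has probability tending to one as $r\to\infty$. We fix $\eta=\eta(r)\in(0,1)$ so small that $\prob[\mathcal E]\ge1/2$.

For each pattern $\pi$, let $u_\pi$ be the point with $(a,\hat a)$ coordinates $\frac2r((1-\eta)\pi,\ \eta\pi)$. Then $\nu(u_\pi)=1$. On $\mathcal E$, with $\pi=\pi(y)$,
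\begin{equation}\label{eq:flat}
\nu\big(y-\tfrac r4u_\pi\big)=\nu(y)-\tfrac r4 ,
\end{equation}
because the subtraction changes neither the signs of $a$ nor the pattern of $\hat a$.

\paragraph{The matrix.}
Put $\tau=\eta/r$. The \emph{main} columns of $A_0$ are $\kappa u$ for $u\in\mathcal U$, together with $\kappa(1+\tau)u_\pi$ for one pattern $\pi$ from each pair $\pm\pi$. Their number $n_1$ is at most $2\cdot3^r$. The scale $\kappa$ is given by
\[
M=\Big\lfloor\frac{n_0-n_1}{2r}\Big\rfloor\ge\frac n{8r},\qquad\kappa=\frac4{\sqrt M}.
\]
Let $G$ be the sum of the outer products of the main columns. Since $n\ge e^{4r}$, we have $\norm G\le Cr^33^r/n\le1/r$. Put $R=(I-G)^{1/2}$. Then $\norm{R-I}\le1/r$, so $\norm{Re_i}_1\le2$.

Complete $A_0$ with $M$ copies of $Re_i/\sqrt M$ for each $i\le2r$, and with zero columns. All these additional columns have $\nu$-norm at most $\kappa$, and $A_0A_0^\T=G+R^2=I$.

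\paragraph{The minimizers.}
Fix $y=(a,b)\in\mathcal E$ and $\pi=\pi(y)$. Represent $y-\frac r4u_\pi$ optimally with the columns $\kappa u$, $u\in\mathcal U$, and represent $\frac r4u_\pi$ with its own column. By \eqref{eq:flat}, every minimizer $x$ satisfies
\begin{equation}\label{eq:primal}
\kappa\norm x_1\le\nu(y)-\frac r4\cdot\frac\tau{1+\tau}.
\end{equation}

For a bound in the other direction, consider the linear functional $\phi(y')=\ip{\sign(a)}{a'}+\ip\pi{\hat a'}$. It satisfies $|\phi|\le\nu$ and $\phi(y)=\nu(y)$. For a pattern $\pi'\ne\pm\pi$ we have $|\ip\pi{\pi'}|\le r/2-1$, and therefore
\[
(1+\tau)|\phi(u_{\pi'})|\le(1+\tau)(1-2\tau)\le1 .
\]
So $|\phi|\le\kappa$ on all columns except the one belonging to $\pm\pi$, on which $|\phi|\le\kappa(1+\tau)$. Let $x_\pi$ be the coefficient of that column. Applying $\phi$ to $A_0x=y$ gives
\begin{equation}\label{eq:dual}
\nu(y)\le\kappa\norm x_1+\kappa\tau|x_\pi| .
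\end{equation}
Together, \eqref{eq:primal} and \eqref{eq:dual} yield $\kappa|x_\pi|\ge r/8$. Hence $\norm x^2\ge r^2M/1024\ge c\,rn$ on an event of probability at least $1/2$. Since $r\ge c\min\{m,\log n\}$, this proves Theorem~\ref{thm:lower}. \qed

\section{Nearly Square Matrices and Least Absolute Deviations}\label{sec:lad}

When $d=n-m$ is small, the sparse pseudoinverse should be close to the MPP. The natural setting for this question is regression. Let $Z\in\R^{n\times d}$ have rank $d$, with $1\le d<n$, and observe $Z\beta+g$ with $g\sim\mathcal N(0,I_n)$. The LAD estimator $\hat\beta$ minimizes the $\ell^1$ norm of the residual. Its prediction error is
\[
\theta=Z(\hat\beta-\beta)=\mathop{\mathrm{arg\,min}}_{\theta'\in\mathrm{range}(Z)}\norm{g-\theta'}_1 .
\]
If the null space of $A$ is the range of $Z$, then $g-\theta$ is the $\ell^1$-minimal solution of $Ax=Ag$. In this section we assume that the minimizer is almost surely unique, which holds for almost every $Z$ \cite{DG}. Recall that least squares has prediction risk exactly $d$.

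\begin{theorem}\label{thm:lad}
For every such design $Z$, we have $\E\norm{Z(\hat\beta-\beta)}^2\le C\,d\log^2n$. If $d\ge n/2$, the bound improves to $C\,d\log n$.
\end{theorem}

\begin{corollary}\label{cor:square}
Suppose that $AA^\T=I$ and that the $\ell^1$-minimal solution of $Ax=y$ is unique for almost every $y$. For Haar-distributed $Q$,
\[
\E\norm{\spinv(QA)}_F^2\le\Big(1+C\,\frac{n-m}m\log^2n\Big)\norm{A^\dagger}_F^2 .
\]
\end{corollary}

Thus optimal sparsity is asymptotically free when $n-m=o(m/\log^2n)$. In the other direction, the matrices of Theorem~\ref{thm:lower} with $m=\lfloor n/2\rfloor$ give designs on which every LAD solution has risk at least $c\,d\log n$ for large $n$, because $\norm\theta\ge\norm{g-\theta}-\norm g$.

\begin{proof}[Proof of Theorem~\ref{thm:lad}]
Choose $A$ with orthonormal rows whose null space is the range of $Z$. Then $Ag$ is standard Gaussian, so the bound on \eqref{eq:reduce} gives $\E\norm{g-\theta}^2\le Cn\log n$. This proves the second assertion.

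For the first, let $z(g)=A^\T v(Ag)$ be the dual solution of Section~\ref{sub:vector}. It is odd in $g$ and orthogonal to the range of $Z$. Its entries lie in $[-1,1]$, and $\ip{z(g)}g=\norm{g-\theta(g)}_1$. Lemma~\ref{lem:trunc} in the Appendix bounds the truncated error:
\begin{equation}\label{eq:trunc}
\E\sum_k\big[\min(\theta_k^2,g_k^2)+\min(\theta_k^2,1)\big]\le Cd .
\end{equation}

It remains to count large entries. Fix $\lambda\ge1$. Let $s_k=\sign(\theta_k)$ if $|\theta_k|>\lambda$ and $|g_k|\le\lambda/2$, and let $s_k=0$ otherwise. Put $b=\E\norm s_0$. As in \eqref{eq:entropy}, $\Ent(s)\le b\log(2en/b)$.

This time we erase the label by flipping signs. Conditionally on the vector of moduli $|g|$ and on $s$, use Lemma~\ref{lem:tools}(b) to couple the signs of $g$ with uniform signs. The mean relative entropy is at most $\Ent(s)$. We obtain a standard Gaussian vector $\tilde g$ with $|\tilde g|=|g|$, whose signs are uniform given $(|g|,s)$, and
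\begin{equation}\label{eq:marton}
\E\sum_k\prob[\tilde g_k\ne g_k\mid g]^2\le2\Ent(s).
\end{equation}

Write $\tilde z=z(\tilde g)$ and keep $\theta=\theta(g)$. Since $\tilde z\perp\theta$,
\[
\norm{\tilde g-\theta}_1-\ip{\tilde z}{\tilde g}=\sum_k\big[|\tilde g_k-\theta_k|-\tilde z_k(\tilde g_k-\theta_k)\big]\ge\frac\lambda2\sum_{k:\,s_k\ne0}(1+s_k\tilde z_k).
\]
Indeed, all terms are nonnegative, and when $s_k\ne0$ the number $\theta_k-\tilde g_k$ has sign $s_k$ and modulus at least $\lambda/2$.

Now take expectations. By oddness, $\E[\tilde z\mid|g|,s]=0$. Also $\E\ip{\tilde z}{\tilde g}=\E\norm{g-\theta}_1$. Flipping the sign of $g_k$ changes $|g_k-\theta_k|$ by $2\min(|\theta_k|,|g_k|)$ in absolute value. By the Cauchy--Schwarz inequality, \eqref{eq:trunc} and \eqref{eq:marton},
\[
\frac\lambda2\,b\le2\,\E\sum_k\min(|\theta_k|,|g_k|)\,\prob[\tilde g_k\ne g_k\mid g]\le C\sqrt{d\,b\log(2en/b)} .
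\]
Treating the case $b\le\lambda^{-2}$ separately, we get $b\le Cd\lambda^{-2}\log(n\lambda)$.

By \eqref{eq:trunc}, the expected number of indices with $|\theta_k|>\lambda$ and $|g_k|>\lambda/2$ is at most $Cd\lambda^{-2}$. Hence $\sum_k\prob[|\theta_k|>\lambda]\le Cd\lambda^{-2}\log(n\lambda)$ for all $\lambda\ge1$. Integrating over $\lambda$ gives
\[
\E\sum_k\min(\theta_k^2,n^4)\le Cd+Cd\int_1^{n^2}\frac{\log(n\lambda)}\lambda\,d\lambda\le Cd\log^2n .
\]
Finally $\norm\theta\le2\norm g_1$, so the event $\norm\theta>n^2$ contributes at most $n^{-4}\E\norm\theta^4\le48$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:square}]
With $P=A^\T A$, the minimizer $x=g-\theta$ is the orthogonal sum of $Pg$ and $(I-P)g-\theta$. So $\E\norm x^2\le m+2d+2\E\norm\theta^2$. Now use \eqref{eq:reduce} and $\norm{A^\dagger}_F^2=m$.
\end{proof}

\section{Conclusion}

After a random rotation of the equations, $\ell^1$ minimization yields a stable generalized inverse of any matrix, with at most $m$ nonzeros per column. For matrices with orthonormal rows and $m\le n/2$, the worst-case loss in mean squared error relative to the MPP is of order exactly $\frac nm\min\{m,\log n\}$. Our bounds do not recover the exact Gaussian constants of \cite{DG}, but they require nothing of the null space.

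Two questions remain open. The first is whether the second logarithm in Theorems~\ref{thm:fast} and~\ref{thm:lad} can be removed. The second concerns the unrotated matrix. Example~\ref{ex:bad} shows that $\spinv(A)$ can be unstable, but some other inverse with $m$ nonzeros per column might always satisfy the bound of Theorem~\ref{thm:main} up to logarithmic factors.

\section*{Appendices}
\appendix

\section{Results about Transport and Concentration}

\begin{lemma}\label{lem:tools}
Let $\KL$ denote relative entropy.
\begin{enumerate}
\item[(a)] \textup{(Talagrand \cite{Tal}.)} Let $\gamma$ be the standard Gaussian measure on $\R^m$. For every probability measure $\mu$ there is a coupling of $u\sim\mu$ and $\tilde u\sim\gamma$ with $\E\norm{u-\tilde u}^2\le2\KL(\mu\,\|\,\gamma)$.
\item[(b)] \textup{(Marton \cite{Mar}; see also \cite[Chapter 8]{BLM}.)} Let $\mu_0$ be the uniform measure on $\{\pm1\}^n$. For every probability measure $\mu$ there is a coupling of $\varepsilon\sim\mu$ and $\tilde\varepsilon\sim\mu_0$ with $\E\sum_k\prob[\tilde\varepsilon_k\ne\varepsilon_k\mid\varepsilon]^2\le2\KL(\mu\,\|\,\mu_0)$.
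\item[(c)] \textup{(Talagrand; see \cite[Section 4.2]{Led}.)} If $y$ has independent entries in $[-1,1]$ and $F$ is convex and $L$-Lipschitz, then $\prob[|F(y)-\E F(y)|\ge t]\le Ce^{-ct^2/L^2}$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\section{Lemmata for Sections~\ref{sec:stab} and~\ref{sec:lad}}

\begin{lemma}\label{lem:sum}
Let $1\le p\le2$. If $\beta_0,\dots,\beta_J\in[0,1]$ and $\tau_0,\dots,\tau_J\ge0$ satisfy \eqref{eq:recursion}, then $\sum_{j=0}^J4^{jp}\beta_j/(j+1)\le C$.
\end{lemma}

\begin{proof}
Put $\omega_j=2^{jp}\sqrt{\beta_j/(j+1)}$. We must show that $\norm\omega\le C$. Distinguishing whether or not $\beta_l\ge2^{-8l}$, we find $h(\beta_l)\le C(l+1)(\beta_l+2^{-8l})$. Therefore
\[
\sqrt{h(\beta_l)}\le C(l+1)2^{-lp}(\omega_l+2^{-l}).
\]
For $l\ge j$ we have $\frac{l+1}{j+1}2^{-(l-j)p}\le C2^{-(l-j)/2}$. Multiplying \eqref{eq:recursion} by $2^{jp}/(j+1)$ thus gives
\[
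\omega_j^2\le C\sum_{i,l:\ j\le i\le l\le J}2^{-(i-j)/2}\,2^{-(l-i)/2}\,\tau_i\,(\omega_l+2^{-l}).
\]
Sum over $j$ and apply Young's convolution inequality. The result is
\[
\norm\omega^2\le C\norm\tau(\norm\omega+2)\le C(\norm\omega+2),
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{lem:trunc}
In the setting of Section~\ref{sec:lad}, inequality \eqref{eq:trunc} holds.
\end{lemma}

\begin{proof}
Fix $k$ and condition on all entries of $g$ except $g_k$. The coordinate $\theta_k$ minimizes $\psi(t)+|g_k-t|$, where
\[
\psi(t)=\min\Big\{\sum_{j\ne k}|g_j-\theta'_j|:\ \theta'\in\mathrm{range}(Z),\ \theta'_k=t\Big\}
\]
is convex, polyhedral and nonnegative. Let $I_k$ be the set of $t$ for which $\partial\psi(t)$ meets $[-1,1]$. This is a nonempty closed interval that does not depend on $g_k$; it is $\{0\}$ if row $k$ of $Z$ vanishes. The point of $I_k$ nearest to $g_k$ is a minimizer, so by uniqueness it equals $\theta_k$ almost surely.

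Let $\gamma$ be the standard Gaussian measure on $\R$. Almost surely, a vector in the range of $Z$ agrees with $g$ in at most $d$ coordinates. Hence
\begin{equation}\label{eq:df}
\sum_k\E\,\gamma(I_k)=\sum_k\prob[\theta_k=g_k]\le d .
\end{equation}

Let $t_k$ be the point of $I_k$ nearest to zero, and let $\E_k$ denote the expectation over $g_k$. Write $\varphi$ for the Gaussian density and $T(t)=\gamma((|t|,\infty))$. We have $T(t)\le C\varphi(t)$ and $|t|T(t)\le\varphi(t)$. Therefore
\[
\E_k|\theta_k-t_k|=\int_{I_k}T(t)\,dt\le C\gamma(I_k),\qquad
\E_k[\theta_k^2-t_k^2]=\int_{I_k}2|t|T(t)\,dt\le2\gamma(I_k).
\]

Suppose that $t_k>0$. Whenever $g_k<t_k$, the dual solution has $z_k=\sign(g_k-\theta_k)=-1$. So
\[
\E_k[z_kt_k]\le-t_k(1-2T(t_k))\le-c\min(t_k^2,1).
\]
The same final bound holds for $t_k\le0$, by symmetry. It follows that
\[
\E_k[z_k\theta_k]\le C\gamma(I_k)-c\min(t_k^2,1).
\]
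Since $\sum_kz_k\theta_k=0$, inequality \eqref{eq:df} yields $\sum_k\E\min(t_k^2,1)\le Cd$.

Finally, $\theta_k^2\ge t_k^2$, and $\E_k\min(t_k^2,g_k^2)\le\min(t_k^2,1)$ by Jensen's inequality. So both $\E_k\min(\theta_k^2,g_k^2)$ and $\E_k\min(\theta_k^2,1)$ are at most $\min(t_k^2,1)+2\gamma(I_k)$. Summing over $k$ and using \eqref{eq:df} completes the proof.
\end{proof}

\end{document}
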